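\documentclass[a4paper]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{xfrac}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}{Claim}

\newcommand{\arb}{\operatorname{a}}
\newcommand{\iarb}{\operatorname{ia}}
\newcommand{\wiarb}{\operatorname{wia}}
\newcommand{\dens}{\operatorname{m}}
\newcommand{\chiacyc}{\chi_{\rm acyc}}
\newcommand{\half}{\ensuremath{\sfrac{1}{2}}}
\newcommand{\cF}{\mathcal{F}}

\begin{document}

\title{Induced Arboricity and Shallow Minors: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
 The induced arboricity $\iarb(G)$ is the minimum size of a family of induced forests of $G$ whose union contains every edge.
 Axenovich, D\"orr, Rollin, and Ueckerdt proved that it is bounded on a class of graphs exactly when the $\half$-shallow minors of that class have bounded chromatic number.
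 For the harder implication they invoke a theorem of Dvo\v{r}\'ak on acyclic colorings.

 We give a short proof from the definitions.
 It rests on one observation: if the $\half$-shallow minors of $G$ are $k$-colorable, then each star-forest with independent leaves consists of the monochromatic edges of some $k$-coloring of $V(G)$.
 Counting these colorings bounds the degeneracy of $G$, and their color classes are the required induced forests.

 The proof gives $\log_3 k\leq\iarb(G)\leq 2k^4$, where $k$ is the largest chromatic number of a $\half$-shallow minor of $G$.
 It also covers the accompanying characterization for weak induced arboricity.
\end{abstract}

\section{Introduction}

Let $G$ be a finite simple graph, and suppose that its edges are to be covered by as few forests of $G$ as possible.
The number of forests needed is the \emph{arboricity} $\arb(G)$.
If each forest has to be an induced subgraph of $G$, it is the \emph{induced arboricity} $\iarb(G)$.
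If the forests have to be \emph{weak induced}, meaning that each of their components is an induced subgraph of $G$, it is the \emph{weak induced arboricity} $\wiarb(G)$.
By a theorem of Nash-Williams~\cite{Nas-64}, which we shall not need, $\arb(G)$ equals
\[
 \dens(G)=\max_{H\subseteq G,\ |V(H)|\geq 2}\left\lceil\frac{|E(H)|}{|V(H)|-1}\right\rceil,
\]
where we put $\dens(K_1)=0$.

Density does not control the induced arboricity, but shallow minors in the sense of Ne\v{s}et\v{r}il and Ossona de Mendez~\cite{Nes-12} do.
Throughout, a star has a designated \emph{center}, its other vertices are its \emph{leaves}, and a single vertex is a star without leaves.
A \emph{star-forest} is a union of vertex-disjoint stars.
We call $H$ a \emph{$\half$-shallow minor} of $G$ if the vertices of $H$ can be represented by vertex-disjoint stars in $G$ so that, whenever two vertices are adjacent in $H$, some edge of $G$ joins the center of one of their two stars to a vertex of the other.
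We write $G\nabla\half$ for the set of these minors, and $\cF\nabla\half$ for the union of the sets $G\nabla\half$ over all graphs $G$ in a class $\cF$.
The value of a graph parameter on a set of graphs is understood as its supremum on that set.

The purpose of this note is to give a simpler proof of the main theorem of~\cite{Axe-19}.

\begin{theorem}[Axenovich, D\"orr, Rollin, and Ueckerdt~\cite{Axe-19}]\label{thm:classes}
 Let $\cF$ be a class of graphs.
 Then $\iarb(\cF)$ is finite if and only if $\chi(\cF\nabla\half)$ is finite.
 Moreover, if one of $\wiarb(\cF)$, $\dens(\cF)$, and $\arb(\cF)$ is finite, then all three are.
\end{theorem}

Theorem~\ref{thm:classes} follows from the next statement by taking suprema over $G\in\cF$.

\begin{theorem}\label{thm:bounds}
 Let $G$ be a graph and let $k=\chi(G\nabla\half)$. Then
 \begin{gather}
  \log_3 k\leq\iarb(G)\leq 2k^4,\label{eq:induced}\\
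  \dens(G)\leq\arb(G)\leq\wiarb(G)\leq 4\dens(G)^2.\label{eq:weak}
 \end{gather}
\end{theorem}

The difficult part is the upper bound on $\iarb(G)$.
In~\cite{Axe-19} it is obtained, without an explicit estimate, through the acyclic chromatic number $\chiacyc$.
That proof combines the inequality $\iarb(G)\leq\binom{\chiacyc(G)}{2}$ from~\cite{Axe-18} with a theorem of Dvo\v{r}\'ak~\cite{Dvo-08}: if a class has bounded $\chi$ and unbounded $\chiacyc$, then its members contain $1$-subdivisions of graphs of arbitrarily large chromatic number.
Behind this theorem lies the fact, also from~\cite{Dvo-08}, that large average degree forces such $1$-subdivisions.
Dvo\v{r}\'ak, Ossona de Mendez, and Wu~\cite{Dvo-20} later extended this fact to the fractional chromatic number.
Their proof finds a very unbalanced bipartite subgraph by random sampling and Chernoff's inequality, and then applies a union bound to a random $1$-subdivision inside it.

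Our proof needs no acyclic colorings, subdivisions, or probabilistic estimates, and it relies on no cited result.
It bypasses Dvo\v{r}\'ak's theorem rather than reproving it.
We work with the following forests.

\begin{definition}
 A star-forest in $G$ is {\bf clean} if no two of its leaves, from the same star or from different stars, are adjacent in $G$.
\end{definition}

Clean star-forests are weak induced.
To obtain one, take an independent set $A$ and select at most one edge at each vertex of $A$.
The selected edges form disjoint stars with leaves in $A$ and centers outside $A$.

Recall that $G$ is \emph{$d$-degenerate} if all its non-empty subgraphs have minimum degree at most $d$.
We write $[k]=\{1,\ldots,k\}$, and call an edge \emph{monochromatic} under a vertex coloring if its two ends have the same color.

\begin{proposition}\label{prop:cover}
 The edges of a $d$-degenerate graph $G$ can be covered by $d\,\chi(G)$ clean star-forests.
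\end{proposition}

\begin{proposition}\label{prop:color}
 If $\chi(G\nabla\half)\leq k$ and $F$ is a clean star-forest in $G$, then there is a coloring $\varphi\colon V(G)\to[k]$ under which the monochromatic edges of $G$ are exactly the edges of $F$.
\end{proposition}

The simplification comes from using Proposition~\ref{prop:color} twice.
The coloring $\varphi$ splits $F$ into $k$ induced forests.
It also determines $E(F)$, so an $n$-vertex graph with $\chi(G\nabla\half)\leq k$ has at most $k^n$ edge sets of clean star-forests.
A bipartite graph of large minimum degree has more.

Several ingredients have been used before.
Proposition~\ref{prop:cover} and the deduction of~\eqref{eq:weak} are a minor variant of the treatment of $\wiarb$ in~\cite{Axe-19}.
Ne\v{s}et\v{r}il and Ossona de Mendez~\cite{Nes-03} contracted stars and colored the resulting minors to bound the star chromatic number in minor-closed classes.
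Forming a minor by letting each vertex on one side of a bipartition choose a neighbor is a standard device, see for example~\cite{Buc-20}.
Density is bounded by a comparison with the number of vertex colorings in the work of Kostochka, Sopena, and Zhu~\cite{Kos-97} on oriented colorings, and the arguments in~\cite{Dvo-08,Dvo-20} are in the same spirit.
Finally, for the lower bound in~\eqref{eq:induced} we modify the product coloring by which Axenovich, Gon\c{c}alves, Rollin, and Ueckerdt~\cite{Axe-18} showed $\chiacyc(G)\leq 3^{\iarb(G)}$.
Unlike the argument in~\cite{Axe-19}, this needs neither an auxiliary proper coloring nor a passage to induced star-forests, and it improves the estimate $k\leq\iarb(G)2^{3\iarb(G)+1}$ given there.

\medskip

Section~\ref{sec:preliminary} contains the proofs of Propositions~\ref{prop:cover} and~\ref{prop:color}, and Section~\ref{sec:proof} that of Theorem~\ref{thm:bounds}.

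\section{Preliminary results}\label{sec:preliminary}

\subsubsection*{Proof of Proposition~\ref{prop:cover}}

By repeatedly deleting a vertex of minimum degree, order $V(G)$ so that each vertex has at most $d$ later neighbors.
Fix a partition of $V(G)$ into $\chi(G)$ independent sets.
Given a part $A$ and an index $i\in[d]$, select at each vertex of $A$ the edge to its $i^{\rm th}$ later neighbor, if there is one.
Since $A$ is independent, the selected edges form a clean star-forest.
Every edge of $G$ is selected at its earlier end for some pair $(A,i)$.\qed

\subsubsection*{Proof of Proposition~\ref{prop:color}}

After adding one-vertex stars we may assume that $V(F)=V(G)$.
Since $F$ is clean, every edge of $G$ has a center of $F$ as one of its ends.
Hence the simple graph obtained from $G$ by contracting each star of $F$ is a $\half$-shallow minor of $G$.
Color it properly with colors from $[k]$, and let $\varphi(v)$ be the color of the star containing $v$.
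An edge of $G$ is then monochromatic if and only if its ends lie in the same star.
As the stars are induced, these are exactly the edges of $F$.\qed

\section{Proof of Theorem~\ref{thm:bounds}}\label{sec:proof}

We begin with the upper bound in~\eqref{eq:induced}.

\begin{claim}\label{claim:degenerate}
 The graph $G$ is $2k^2$-degenerate.
\end{claim}

Consider a subgraph of $G$ with $n$ vertices and minimum degree $\delta\geq 2$.
Take a maximum cut $(A,B)$ of this subgraph, labeled so that $|A|\geq n/2$, and let $G'$ be the bipartite graph on $A\cup B$ formed by the edges of the cut.
Every vertex has degree at least $\delta/2$ in $G'$, since otherwise moving it to the other side would enlarge the cut.
Further, $\chi(G'\nabla\half)\leq k$ because $G'\subseteq G$.

Select exactly one edge of $G'$ at each vertex of $A$.
In this way we obtain at least $(\delta/2)^{n/2}$ different edge sets, each forming a clean star-forest in $G'$.
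By Proposition~\ref{prop:color}, applied to $G'$, each of them is the set of monochromatic edges of $G'$ under one of the $k^n$ maps $V(G')\to[k]$.
Therefore
\[
 (\delta/2)^{n/2}\leq k^n,
\]
that is, $\delta\leq 2k^2$.
This proves Claim~\ref{claim:degenerate}.

\medskip

We have $\chi(G)\leq k$, as $G\in G\nabla\half$.
So by Claim~\ref{claim:degenerate} and Proposition~\ref{prop:cover}, the edges of $G$ are covered by at most $2k^3$ clean star-forests.
For each such forest $F$, take the coloring of $V(G)$ from Proposition~\ref{prop:color}.
A color class induces in $G$ only edges of $F$, so it induces a forest, and these $k$ induced forests cover $E(F)$.
Thus $\iarb(G)\leq 2k^4$.

\medskip

The lower bound in~\eqref{eq:induced} is the content of the next claim.

\begin{claim}\label{claim:converse}
 If induced forests $F_1,\ldots,F_t$ cover $E(G)$, then every $H\in G\nabla\half$ is $3^t$-colorable.
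\end{claim}

Fix stars representing $H$, identify each vertex of $H$ with the center of its star, and let $M$ be the set of all edges of these stars.
For each $i\in[t]$ define $f_i\colon V(G)\to\{0,1,2\}$ as follows.
Vertices outside $F_i$ get color $0$.
Each tree of $F_i$ is colored with $1$ and $2$, proceeding from an arbitrary root, so that the color stays the same along edges in $M$ and changes along all other edges.
We show that $v\mapsto(f_1(v),\ldots,f_t(v))$ is a proper coloring of $H$.

Let $uv\in E(H)$.
By symmetry we may assume that $u$ is adjacent in $G$ to a vertex $w$ of the star centered at $v$.
Note that $uw\notin M$.
Choose a forest $F_i$ containing the edge $vw\in M$ if $w\neq v$, and containing the edge $uv$ if $w=v$.
In both cases $f_i(v)=f_i(w)\neq 0$.
If $u\notin V(F_i)$, then $f_i(u)=0$.
If $u\in V(F_i)$, then $uw\in E(F_i)$ because $F_i$ is induced, and so $f_i(u)\neq f_i(w)$.
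Either way $f_i(u)\neq f_i(v)$, which proves Claim~\ref{claim:converse}.

\medskip

It remains to verify~\eqref{eq:weak}.
All its terms vanish if $G$ has no edges, so let $m=\dens(G)\geq 1$.
A forest contains at most $|V(H)|-1$ edges of a non-empty subgraph $H$ of $G$, and hence $m\leq\arb(G)$.
The inequality $\arb(G)\leq\wiarb(G)$ holds by definition.
Finally, every non-empty subgraph of $G$ has average degree less than $2m$.
Thus $G$ is $(2m-1)$-degenerate, and greedy coloring gives $\chi(G)\leq 2m$.
Since clean star-forests are weak induced, Proposition~\ref{prop:cover} yields $\wiarb(G)\leq(2m-1)2m\leq 4m^2$.
The proof of Theorem~\ref{thm:bounds}, and with it that of Theorem~\ref{thm:classes}, is complete.\qed

\end{document}
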